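# A short proof of Guo's mass formula for adelic line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo proved that, on a quasi-projective variety over a complete valued field, the total mass of the Monge–Ampère measure of integrable adelic line bundles equals their geometric intersection number. We give a short proof in full generality. Taking the maximum of two metrics on a projective variety yields one inequality, which shows that no mass escapes to the boundary. The proof needs no smooth cut-off functions, no integration by parts, and no differential forms on Berkovich spaces.

## 1. Introduction

Let $K$ be a field complete with respect to a non-trivial absolute value, archimedean or not. Let $U$ be a quasi-projective variety of dimension $n$ over $K$. Varieties are integral, but need not be normal or geometrically integral. We use the adelic line bundles of Yuan and Zhang [YZ], recalled in §2.

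**Theorem** (Guo [Guo, Theorem 1.2]). *Let $\overline H_1,\dots,\overline H_n\in\widehat{\mathrm{Pic}}(U/O_K)_{\mathrm{int}}$, and let $\widetilde H_1,\dots,\widetilde H_n$ be their geometric parts. Then*

$$
\int_{U^{\mathrm{an}}}c_1(\overline H_1)\cdots c_1(\overline H_n)=\widetilde H_1\cdots\widetilde H_n .
$$

### Previous results

For projective $U$ the formula is classical over $\mathbb C$, and is due to Chambert-Loir [CL] and Gubler [Gub] over non-archimedean fields. For quasi-projective $U$, Gauthier and Vigny [GV] proved it in the setting of complex dynamics. Yuan and Zhang [YZ, Lemma 5.4.4] proved it for bundles coming from a global field, using arithmetic intersection numbers. Over $\mathbb C$, Burgos Gil and Kramer [BK, §3] study these measures and their convergence through the theory of non-pluripolar products.

Guo's is the only proof of the full statement that I know. Cai and Gubler [CG, §4.5] quote it, and Morrow [Mo, Theorem 7.3.1] observes that it carries over to infinite trivially valued fields. It has four parts.

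1. Normalize the models, choose a finite map to $\mathbb P^n$, and shrink $U$, so that the boundary divisor carries a smooth semipositive metric.
2. Construct smooth cut-off functions whose $dd^c$ is a difference of two positive forms of small mass.
3. Expand the difference of two Monge–Ampère measures as a telescoping sum, and integrate each term by parts.
4. For non-archimedean $K$, carry this out with the forms of Chambert-Loir and Ducros [CLD]. This uses their smooth psh metrics, their Green formula, and an extension of the calculus to non-smooth functions.

### What is new

The contribution of this paper is the proof. All four parts are replaced by one gluing lemma (§3), applied once. For the measures $\mu_j$ of a Cauchy sequence of nef models $\overline L_j$, it gives

$$
\mu_j\{g>3r\}+\mu_i\{g<r\}\le (L_j+2\varepsilon_iA)^n\qquad(j>i,\ r>0). \tag{$*$}
$$

Here $g$ is a Green function of the boundary, $\varepsilon_i\to0$ are the Cauchy constants, and $A$ is an ample bundle on a fixed compactification. The theorem follows by letting $j$, $r$ and $i$ tend to infinity, in that order. The lemma is proved in full. Its archimedean case is the maximum of two psh functions, and its non-archimedean case is one blow-up.

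The tools are classical. Comparing masses by taking a maximum is the idea behind the comparison principle of Bedford and Taylor [BT] and Taylor's comparison of total masses on $\mathbb C^n$ [Ta]. Non-archimedean comparison principles appear in [BFJ, BGM], and the stability of semipositive model metrics under maxima appears in [GM]. We borrow these ideas but do not invoke those results.

## 2. Definitions and standard facts

We write line bundles additively and omit pull-backs from the notation. A section of a $\mathbb Q$-line bundle means a section of a positive multiple, with its divisor and its function $-\log\|\cdot\|$ divided by that multiple.

### 2.1. Projective varieties

Let $X$ be a projective variety of dimension $n$ over $K$. A *nef model bundle* $\overline M$ on $X$ is a $\mathbb Q$-line bundle $M$ with a metric of the following kind.

* If $K$ is archimedean, the metric is continuous and has semipositive curvature current.
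* If $K$ is non-archimedean, the metric is induced by a $\mathbb Q$-line bundle $\mathcal M$ on a flat projective $O_K$-model $\mathcal X$ of $X$, and $\mathcal M$ has degree $\ge0$ on every curve in the special fibre.

To nef model bundles $\overline M_1,\dots,\overline M_n$ one attaches a positive Radon measure $c_1(\overline M_1)\cdots c_1(\overline M_n)$ on $X^{\mathrm{an}}$, of total mass $M_1\cdots M_n$. It is symmetric, multilinear and compatible with birational pull-back. It gives no mass to proper Zariski closed subsets. See [BT] and [De, Chapter III] in the archimedean case, and [CL], [Gub, §3] and [BGM, §2.4] otherwise.

Write $\mu_{\overline M}=c_1(\overline M)^n$. Positivity and multilinearity give

$$
\mu_{\overline M}\le\mu_{\overline M+\overline N}\qquad\text{for nef model bundles }\overline M,\overline N. \tag{1}
$$

We also recall how $\mu_{\overline M}$ is constructed.

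*Archimedean case.* One computes on a resolution of $X_{\mathbb C}$. There the local weights $\varphi=-\log\|e\|$, for local frames $e$, are continuous and psh. The measure is the Bedford–Taylor product $(dd^c\varphi)^n$. On any open set it depends only on the current $dd^c\varphi$ on that set.

*Non-archimedean case.* A model $\mathcal X$ determines a finite set $S\subset X^{\mathrm{an}}$ and weights $m_x>0$ for $x\in S$. Each $x\in S$ reduces to the generic point of an irreducible component $V_x$ of the special fibre. For every nef $\mathcal M$ on $\mathcal X$,

$$
\mu_{\overline M}=\sum_{x\in S}m_x\,(\mathcal M|_{V_x})^n\,\delta_x . \tag{2}
$$

If $K$ is algebraically closed and the special fibre is reduced, this is the definition, with $m_x=1$. In general one extends scalars to the completed algebraic closure, passes to finite modifications of the components with reduced special fibre, and pushes forward. By the projection formula, this only introduces the weights $m_x$, which do not depend on $\mathcal M$.

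### 2.2. Quasi-projective varieties

Fix a boundary divisor $\overline D=(D,g)$. Thus $D$ is an effective Cartier divisor on a projective compactification $X_0$ of $U$, with support $X_0\setminus U$, and $g>0$ is a continuous Green function for $D$. For non-archimedean $K$, the pair is induced by a Cartier divisor $\mathcal D$ on a projective model $\mathcal X_0$.

The function $g\colon X_0^{\mathrm{an}}\to(0,+\infty]$ is continuous, and is finite exactly on $U^{\mathrm{an}}$. Hence the sets $\{g\le r\}$ are compact and exhaust $U^{\mathrm{an}}$.

A *strongly nef* adelic line bundle $\overline L$ is represented by nef model bundles $\overline L_j$ on projective compactifications $X_j$ of $U$, whose restrictions $L_j|_U$ are identified with a fixed line bundle. On a compactification $X_{ji}$ dominating $X_0$, $X_i$ and $X_j$, the identifications give a rational section $s_{ji}$ of $L_j-L_i$. Put $\overline D_{ji}=(\operatorname{div}s_{ji},-\log\|s_{ji}\|)$. The *Cauchy condition* requires positive rational numbers $\varepsilon_i\to0$ with

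$$
-\varepsilon_i\overline D\le\overline D_{ji}\le\varepsilon_i\overline D\qquad(j>i). \tag{3}
$$

These inequalities apply to both the divisors and the Green functions. For non-archimedean $K$ the condition is imposed on $O_K$-models; this implies (3), which is all we use. An *integrable* adelic line bundle is a difference of two strongly nef ones.

The two sides of the theorem are defined as follows [YZ, §§3.6 and 4.1]. For $n$ strongly nef bundles, the intersection numbers of their $j$-th models converge as $j\to\infty$. The mixed measures of these models converge vaguely on $U^{\mathrm{an}}$, that is, against compactly supported continuous functions. The limits are, by definition, the intersection number and the measure of the adelic bundles. Both extend to integrable bundles by multilinearity.

Finally, if positive Radon measures $\nu_j$ converge vaguely to $\nu$ on $U^{\mathrm{an}}$, then

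$$
\limsup_j\nu_j(C)\le\nu(U^{\mathrm{an}})\le\liminf_j\nu_j(U^{\mathrm{an}})\qquad\text{for every compact }C\subset U^{\mathrm{an}}. \tag{4}
$$

Indeed, $\nu(U^{\mathrm{an}})$ is the supremum of $\int f\,d\nu$ over $f\in C_c(U^{\mathrm{an}})$ with $0\le f\le1$, and some such $f$ equals $1$ on $C$.

## 3. The gluing lemma

**Lemma.** *Let $\overline M,\overline N$ be nef model bundles on a projective variety $X$ of dimension $n$. Let $s$ be a non-zero regular section of $M-N$, and put $u=-\log\|s\|$. Then, for every $t\in\mathbb R$,*

$$
\mu_{\overline M}\{u>t\}+\mu_{\overline N}\{u<t\}\le M^n .
$$

*Proof.* Replacing $(\overline M,\overline N,s,t)$ by $(m\overline M,m\overline N,s^{m},mt)$ multiplies both sides by $m^n$, so we may clear denominators. It suffices to find a nef model bundle $\overline Q$ with underlying bundle $M$ such that

$$
\mu_{\overline Q}=\mu_{\overline M}\ \text{ on }\{u>t\},\qquad \mu_{\overline Q}=\mu_{\overline N}\ \text{ on }\{u<t\}, \tag{5}
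$$

because $\mu_{\overline Q}$ is positive and has total mass $M^n$.

*Archimedean case.* Let $\overline Q$ be $M$ with its metric multiplied by the positive continuous function $e^{-\max(0,\,t-u)}$. In local frames, let $\varphi,\psi$ be the weights of $\overline M,\overline N$, and let $f$ be the holomorphic function representing $s$. Then $u=\varphi-\psi-\log|f|$, so the weight of $\overline Q$ is

$$
\max(\varphi,\ \psi+\log|f|+t),
$$

which is psh. On the open set $\{u>t\}$ it equals $\varphi$. On the open set $\{u<t\}$ the function $f$ has no zeros, and the weight differs from $\psi$ by the pluriharmonic function $\log|f|+t$. This gives (5).

*Non-archimedean case.* The measures have finite support, so a small change of $t$ does not decrease the left side of the inequality. Since $\mathbb Q\cdot\log|K^\times|$ is dense in $\mathbb R$, we may assume, after clearing denominators, that $t=-\log|c|$ with $c\in K^\times$. Replacing $s$ by $s/c$, we may assume $t=0$.

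Realize the two metrics by nef line bundles $\mathcal M,\mathcal N$ on one model $\mathcal X$. Choose a non-zero $a\in O_K$ such that $as$ is regular on $\mathcal X$. Replace $\mathcal X$ by its blow-up along the ideal $(a,as)$. This ideal is finitely generated and trivial on $X$, so the blow-up is again a flat projective model of $X$. Subtracting the exceptional divisor from $\operatorname{div}(as)$ and from $\operatorname{div}(a)$ gives

$$
\operatorname{div}(s)=\mathcal E_+-\mathcal E_- ,
$$

where $\mathcal E_+$ and $\mathcal E_-$ are **disjoint** effective Cartier divisors and $\mathcal E_-$ is vertical. Put

$$
\mathcal Q=\mathcal M+\mathcal O(\mathcal E_-)\cong\mathcal N+\mathcal O(\mathcal E_+).
$$

This is a model of $M$. An irreducible curve in the special fibre is not contained in both $\mathcal E_+$ and $\mathcal E_-$, so one of the two expressions shows that $\mathcal Q$ has degree $\ge0$ on it. Thus $\mathcal Q$ is nef.

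Let $x\in S$, with $S$ as in (2) for the new model. Let $f_\pm$ be local equations of $\mathcal E_\pm$ at the reduction of $x$. Then $|f_\pm(x)|\le1$ and $u(x)=\log|f_-(x)|-\log|f_+(x)|$.

If $u(x)>0$, then $|f_+(x)|<1$, so $V_x\subset\mathcal E_+$. Hence $V_x$ misses $\mathcal E_-$, and $\mathcal Q|_{V_x}\cong\mathcal M|_{V_x}$. In the same way, $u(x)<0$ gives $\mathcal Q|_{V_x}\cong\mathcal N|_{V_x}$. Now (2) gives (5). ∎

## 4. Proof of the theorem

**Reduction to one inequality.** By (4), mixed measures of strongly nef bundles have finite mass. Both sides of the theorem are therefore real-valued, symmetric and multilinear. By multilinearity and polarization, we may assume that all the $\overline H_k$ equal one strongly nef bundle $\overline L$.

Represent $\overline L$ by $(\overline L_j)$ as in §2.2, and put $\mu_j=\mu_{\overline L_j}$ and $\mu=c_1(\overline L)^n$. We have $\mu_j(U^{\mathrm{an}})=L_j^n\to\widetilde L^n$, so (4) gives $\mu(U^{\mathrm{an}})\le\widetilde L^n$. It remains to prove the reverse inequality.

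**The boundary.** We may assume that $\mathcal O(\overline D)=\overline A-\overline B$ for nef model bundles $\overline A,\overline B$ on $X_0$. For non-archimedean $K$, write $\mathcal O(\mathcal D)$ as a difference of ample bundles on $\mathcal X_0$. For archimedean $K$, write $\mathcal O(D)$ as a difference of very ample bundles and give them Fubini–Study metrics. The resulting Green function $g'$ differs from $g$ by a bounded function. After rescaling one metric we have $g'\ge g$, and replacing $g$ by $g'$ preserves (3).

**Proof of $(*)$.** Fix $j>i$ and $r>0$. On $X_{ji}$ consider the nef model bundles

$$
\overline M=\overline L_j+2\varepsilon_i\overline A,\qquad \overline N=\overline L_i+2\varepsilon_i\overline B .
$$

Their difference has a rational section $s$ with arithmetic divisor $\overline D_{ji}+2\varepsilon_i\overline D$. By (3), this divisor lies between $\varepsilon_i\overline D$ and $3\varepsilon_i\overline D$. So $s$ is regular, and $u=-\log\|s\|$ satisfies

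$$
\varepsilon_i\,g\le u\le3\varepsilon_i\,g .
$$

Take $t=3\varepsilon_ir$. Then $\{g>3r\}\subset\{u>t\}$ and $\{g<r\}\subset\{u<t\}$. By (1) and the lemma,

$$
\mu_j\{g>3r\}+\mu_i\{g<r\}\le\mu_{\overline M}\{u>t\}+\mu_{\overline N}\{u<t\}\le(L_j+2\varepsilon_iA)^n .
$$

**Passage to the limit.** Since $\mu_j$ has mass $L_j^n$, we can rewrite $(*)$ as

$$
\mu_i\{g<r\}\le\mu_j\{g\le3r\}+\sum_{k=1}^n\binom nk(2\varepsilon_i)^k\,A^kL_j^{n-k}.
$$

The numbers $A^kL_j^{n-k}$ converge as $j\to\infty$, by §2.2. So the sum is at most $b\,\varepsilon_i$, with $b$ independent of $i$, $j$ and $r$. The set $\{g\le3r\}$ is compact, so letting $j\to\infty$ and using (4) gives

$$
\mu_i\{g<r\}\le\mu(U^{\mathrm{an}})+b\,\varepsilon_i .
$$

Letting $r\to\infty$ gives $L_i^n\le\mu(U^{\mathrm{an}})+b\,\varepsilon_i$. Letting $i\to\infty$ gives $\widetilde L^n\le\mu(U^{\mathrm{an}})$. ∎

**Remark.** The projective formula and vague convergence do not by themselves prevent loss of mass. Take $U=\mathbb A^1\subset\mathbb P^1$ and $c\in K$ with $0<|c|<1$. The weights $\max(0,\log|c^jz|)$ define nef model metrics on $\mathcal O(1)$ and converge to $0$ locally uniformly on $U^{\mathrm{an}}$. Their measures have mass $1$ and are supported on $\{|z|=|c|^{-j}\}$, so they converge vaguely to $0$. This sequence violates (3). Inequality $(*)$ is the step at which the Cauchy condition excludes such behaviour.
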